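# A SHORT PROOF OF THE LIMIT LAWS FOR A TRANSIENT DIFFUSION IN A SPECTRALLY NEGATIVE LÉVY POTENTIAL

Claude

*Autonomous unpublished manuscript*

Let $X$ be a diffusion in a Lévy potential which has no positive jumps and drifts to $-\infty$. Singh proved that its hitting times have stable or Gaussian limits, with five regimes determined by the positive zero $\kappa$ of the Laplace exponent. We give a short proof of this theorem, with the same hypotheses and the same constants. An exact identity and the ergodic theorem reduce the problem to the expansion of one explicit function, and the five regimes come from the poles of its Mellin transform. The proof also gives an explicit centering when $\kappa=1$.

**1. Introduction.** Given a random càdlàg function $(\mathbb V_x,x\in\mathbb R)$, the diffusion in the potential $\mathbb V$ is the process $X$, started at $0$, whose generator in a fixed environment is

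$$\frac12e^{\mathbb V_x}\frac d{dx}\Big(e^{-\mathbb V_x}\frac d{dx}\Big).$$

We study the hitting times $H(r)=\inf\{t\ge0:X_t=r\}$ under the joint law $\mathbf P$ of $\mathbb V$ and $X$.

For transient random walks in random environment, the limit laws go back to Kesten, Kozlov and Spitzer [13]. For a Brownian potential with drift, they are due to Kawazu and Tanaka [12], Tanaka [19] and Hu, Shi and Yor [11]. Carmona [3] computed the speed in a Lévy potential and conjectured the rate of growth when the speed vanishes. Singh [18] proved this conjecture, and obtained all the limit laws, in the following setting.

ASSUMPTION 1.1.

(a) The paths of $\mathbb V$ are càdlàg and locally bounded, $\mathbb V_0=0$, and the restrictions of $\mathbb V$ to the two half-lines are independent.

(b) On $[0,\infty)$, $\mathbb V$ is a Lévy process without positive jumps which tends to $-\infty$ a.s., and $-\mathbb V$ is not a subordinator.

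(c) $\int_{-\infty}^0e^{\mathbb V_x}dx=\infty$ a.s.

Define $\Phi$ by $\mathbf E[e^{s\mathbb V_x}]=e^{x\Phi(s)}$ for $x\ge0$ and $\operatorname{Re}s\ge0$. On $(0,\infty)$, this function is strictly convex and has exactly one zero $\kappa$. It is negative on $(0,\kappa)$, and $\Phi'(\kappa)>0$. Since $\mathbf E[\mathbb V_1]\in[-\infty,0)$, the law of large numbers shows that

$$A=\int_0^\infty e^{\mathbb V_x}dx$$

is a.s. finite.

Let $\mathcal N$ be a standard Gaussian variable. The completely asymmetric stable and Cauchy variables are normalized as in [18]: for $t>0$,

$$\mathbf E[e^{it\mathcal S_\kappa^{\rm ca}}]=\exp\Big(-t^\kappa\Big(1-i\tan\frac{\pi\kappa}2\Big)\Big),\qquad \mathbf E[e^{it\mathcal C^{\rm ca}}]=\exp\Big(-t-\frac{2i}\pi t\log t\Big).$$

THEOREM 1.1. *Under Assumption 1.1, the constant $\mathbf K=\mathbf E[A^{\kappa-1}]$ is finite. Put*

$$\mathbf m=-\frac2{\Phi(1)}\quad(\kappa>1),\qquad \mathbf c=2\Big(\frac{\pi\kappa^2\mathbf K^2}{2\sin(\pi\kappa/2)\Phi'(\kappa)}\Big)^{1/\kappa}\quad(\kappa<2).$$

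*The following limits hold in law as $r\to\infty$.*

(a) *For $0<\kappa<1$,*
$$\frac{H(r)}{r^{1/\kappa}}\longrightarrow\mathbf c\,\mathcal S_\kappa^{\rm ca}.$$

(b) *For $\kappa=1$,*
$$\frac{H(r)-f(r)}r\longrightarrow\frac\pi{\Phi'(1)}\,\mathcal C^{\rm ca},$$
*where*
$$f(r)=\frac{2r}{\Phi'(1)}\Big(\log\frac{\pi r}{2\Phi'(1)}-2-2\mathbf E[\log A]+\frac{\Phi''(1)}{2\Phi'(1)}\Big)\sim\frac{2r\log r}{\Phi'(1)}.\tag{1.1}$$

(c) *For $1<\kappa<2$,*
$$\frac{H(r)-\mathbf mr}{r^{1/\kappa}}\longrightarrow\mathbf c\,\mathcal S_\kappa^{\rm ca}.$$

(d) *For $\kappa=2$,*
$$\frac{H(r)-\mathbf mr}{\sqrt{r\log r}}\longrightarrow\frac{-4}{\Phi(1)\sqrt{\Phi'(2)}}\,\mathcal N.$$

(e) *For $\kappa>2$,*
$$\frac{H(r)-\mathbf mr}{\sqrt r}\longrightarrow\sqrt{\frac{8(\Phi(2)-4\Phi(1))}{\Phi(1)^3\Phi(2)}}\,\mathcal N.$$

This is Theorem 1.1 of [18], except that only the leading term of $f$ is explicit there.

EXAMPLE 1.1. Let $\mathbb V$ be a Brownian motion with drift $-1/2$, so that $\Phi(s)=s(s-1)/2$. By Dufresne's identity [7], $2/A$ is a standard exponential variable. Thus $f(r)=4r(\log(\pi r/4)-1-2\gamma_E)$, where $\gamma_E$ is Euler's constant.

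The proof in [18] is the only one we know for the full theorem. It uses a Ray–Knight theorem to replace $H(r)$ by the integral of a generalized Ornstein–Uhlenbeck process. It then estimates the hitting times of that process and the height and area of its excursions, with the Kesten–Goldie tail theorem as an input. In the discrete model, later proofs rest on an analysis of deep traps [6, 8, 16]. Véchambre [20] carried out such an analysis in the present model to study local times when $\kappa<1$, under additional assumptions on $\mathbb V$.

We compute the characteristic function of $H(r)$ directly. No local times, excursions, traps or tail asymptotics are needed, and no result of [18] is used. Apart from basic probability and complex analysis, the inputs are Green's formula for a diffusion, the $L^1$ ergodic theorem and the Wiener–Hopf factorization of $\Phi$.

Several ingredients come from earlier work.

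- We start from Kotani's formula, as do [12] and [19] in the Brownian case. For Lévy potentials, Comtet, Texier and Tourigny [5] studied the associated Riccati equation by Mellin transforms in order to compute Lyapunov exponents.
- The central step, identity (4.3), corrects Kotani's formula by a factor involving the environment ahead of the particle. It was suggested by the work of Guivarc'h and Le Page [10] on affine recursions (see also [9]), where a companion perpetuity provides an approximate eigenfunction of a Fourier operator. Here the identity is exact, and it makes spectral theory unnecessary.
- The moment recursion (3.2) is known [4, 15], and we include its short proof. Reading asymptotics from the poles of the Mellin transform of $A$ is also a familiar technique; see, for instance, [14].

Section 2 introduces the solution $b$ of the Riccati equation, and Section 3 bounds it. Section 4 reduces the theorem to the behavior near $0$ of a function $G$, which is expanded in Section 5. The five limits are computed in Section 6.

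**2. The process $b$.** We begin by making the environment stationary. Let $S(x)=\int_0^xe^{\mathbb V_y}dy$, and let $W$ be a Brownian motion independent of $\mathbb V$, with hitting times $\sigma(\cdot)$. The usual construction of $X$ by a change of scale and time [2] gives

$$H(r)=\int_0^{\sigma(S(r))}\exp\big(-2\mathbb V_{S^{-1}(W_t)}\big)\,dt.$$

The contribution of $\{t:W_t\ge0\}$ does not involve the negative half of $\mathbb V$. The contribution of $\{t:W_t<0\}$ is a.s. bounded in $r$, because $\sigma(S(+\infty))<\infty$, $S(-\infty)=-\infty$ and $\mathbb V$ is locally bounded. All the normalizations in Theorem 1.1 tend to infinity. We may therefore choose the negative half of $\mathbb V$ freely, subject to Assumption 1.1.

From now on, $\mathbb V_{-x}=-\widetilde{\mathbb V}_{x-}$ for $x>0$, where $\widetilde{\mathbb V}$ is an independent copy of $(\mathbb V_x,x\ge0)$. Then $\mathbb V$ has stationary independent increments on $\mathbb R$, so the shifts $\Theta_x\mathbb V=\mathbb V_{x+\cdot}-\mathbb V_x$ form an ergodic measure-preserving flow. Set $\mathcal F_x=\sigma(\mathbb V_y-\mathbb V_x,\ y\le x)$ and

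$$A_x=\int_x^\infty e^{\mathbb V_y-\mathbb V_x}dy,\qquad B_x=\int_{-\infty}^xe^{\mathbb V_x-\mathbb V_y}dy.$$

Both are locally bounded in $x$, and both have the law of $A=A_0$. The variable $B_x$ is $\mathcal F_x$-measurable, while $A_x$ is independent of $\mathcal F_x$.

Throughout the paper,

$$0<\theta\le\tfrac12\qquad\text{and}\qquad\lambda=-2i\theta.$$

Let $E_y^{\mathbb V}$ denote expectation for the diffusion started at $y$ in the fixed environment $\mathbb V$. Define

$$q(y,x)=E_y^{\mathbb V}[e^{i\theta H(x)}]\quad(y\le x),\qquad b_x=\int_{-\infty}^xe^{\mathbb V_x-\mathbb V_y}q(y,x)\,dy.$$

The variable $b_x=b_0\circ\Theta_x$ is $\mathcal F_x$-measurable, and $|b_x|\le B_x$. Finally, let

$$Q_x=\exp\Big(-\lambda\int_0^xb_y\,dy\Big),\qquad x\in\mathbb R.$$

Every function of the space variable that we differentiate is locally absolutely continuous, and derivatives are understood almost everywhere. The next lemma is Kotani's formula.

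LEMMA 2.1. *For $y\le x$, we have $q(y,x)=Q_x/Q_y$. In particular, $Q_r=E_0^{\mathbb V}[e^{i\theta H(r)}]$ for $r\ge0$. Moreover,*

$$(e^{-\mathbb V_x}b_x)'=e^{-\mathbb V_x}(1-\lambda b_x^2).\tag{2.1}$$

PROOF. The diffusion has scale function $S$, with $S(-\infty)=-\infty$, and speed measure $2e^{-\mathbb V_x}dx$. Green's formula ([17], Section VII.3) therefore reads

$$E_y^{\mathbb V}\Big[\int_0^{H(x)}g(X_t)\,dt\Big]=2\int_y^xdz\int_{-\infty}^ze^{\mathbb V_z-\mathbb V_w}g(w)\,dw$$

for measurable $g\ge0$. Both sides are finite for $g=1$, so the formula extends to bounded complex $g$.

Write $e^{i\theta H(x)}-1=i\theta\int_0^{H(x)}e^{i\theta(H(x)-t)}dt$ and use the Markov property at time $t$. Then apply Green's formula to $g=q(\cdot,x)$. The strong Markov property gives $q(w,x)=q(w,z)q(z,x)$ for $w\le z\le x$, so

$$q(y,x)-1=i\theta E_y^{\mathbb V}\Big[\int_0^{H(x)}q(X_t,x)\,dt\Big]=-\lambda\int_y^xb_z\,q(z,x)\,dz.$$

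The unique solution of this linear equation is $q(y,x)=Q_x/Q_y$. Hence

$$e^{-\mathbb V_x}b_x=Q_x\int_{-\infty}^xe^{-\mathbb V_y}Q_y^{-1}dy,$$

and differentiation gives (2.1). □

**3. Bounds and moments.** Let $\tau=\min(1,\inf\{y\ge0:\mathbb V_{-y}>1\})$. This variable is a.s. positive and does not depend on $\theta$.

LEMMA 3.1. *Almost surely, $\operatorname{Re}b_x\ge0$ and $\operatorname{Im}b_x\ge0$ for all $x$, so that $\operatorname{Re}(\lambda b_x)\ge0$. Furthermore,*

$$\tau/8\le|b_0|\le B_0\qquad\text{and}\qquad\lim_{\theta\to0}b_0=B_0.\tag{3.1}$$

PROOF. The upper bound has already been noted, and the limit follows by dominated convergence. For the rest, we use the energy identity of Sturm–Liouville theory.

Put $\chi(y)=q(y,0)$ for $y\le0$. Then $|\chi|\le1$, $\chi(0)=1$ and $\chi'=\lambda b\chi$. By (2.1),

$$(|\chi|^2e^{-\mathbb V}b)'=|\chi|^2e^{-\mathbb V}(1+\bar\lambda|b|^2)=e^{-\mathbb V}\Big(|\chi|^2+\frac i{2\theta}|\chi'|^2\Big).$$

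Since $|e^{-\mathbb V_y}b_y|\le\int_{-\infty}^ye^{-\mathbb V_z}dz\to0$ as $y\to-\infty$, integration gives

$$b_0=\int_{-\infty}^0e^{-\mathbb V_y}\Big(|\chi(y)|^2+\frac i{2\theta}|\chi'(y)|^2\Big)dy.$$

Thus $b_0$ lies in the first quadrant. The argument is pathwise and applies at every $x$.

Let $J=\int_{-\tau}^0(|\chi|^2+|\chi'|^2)\,dy$. Since $2\theta\le1$, the last formula yields

$$\sqrt2\,|b_0|\ge\operatorname{Re}b_0+\operatorname{Im}b_0\ge J/e.$$

For $y\in[-\tau,0]$, we also have $1\le|\chi(y)|^2+\int_y^02|\chi\chi'|\le|\chi(y)|^2+J$. Integrating over $y$ gives $\tau\le2J$. Hence $|b_0|\ge\tau/(2\sqrt2e)\ge\tau/8$. □

LEMMA 3.2. *We have $\mathbf E[\tau^p]<\infty$ for $p>-1$. The function $M(s)=\mathbf E[A^s]$ is finite and holomorphic on $-1<\operatorname{Re}s<\kappa$, and*

$$M(s)=-\frac{s\,M(s-1)}{\Phi(s)}\qquad\text{for }0<\operatorname{Re}s<\kappa.\tag{3.2}$$

PROOF. Doob's inequality for the square-integrable martingale $e^{\kappa\mathbb V_y}-1$ gives, for $0<\varepsilon\le1$,

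$$\mathbf P\{\tau<\varepsilon\}\le\mathbf P\Big\{\inf_{[0,\varepsilon]}\mathbb V<-1\Big\}\le\frac{e^{\varepsilon\Phi(2\kappa)}-1}{(1-e^{-\kappa})^2}=O(\varepsilon).$$

This proves the first claim. Since $B_0\ge\tau/8$, it also shows that $M$ is finite on $(-1,0]$.

The function $e^{\mathbb V_x}A_x=\int_x^\infty e^{\mathbb V_y}dy$ decreases from $A$ to $0$ on $[0,\infty)$. Differentiating its $s$th power, we find

$$A^s=s\int_0^\infty e^{s\mathbb V_x}A_x^{s-1}dx,\qquad\operatorname{Re}s>0.$$

Here $A_x$ is independent of $\mathbb V_x$. Tonelli's theorem gives (3.2) for real $s\in(0,\kappa)$, and induction then shows that $M$ is finite on $(-1,\kappa)$. Holomorphy follows, and Fubini's theorem gives (3.2) for complex $s$. □

In particular, $\mathbf K$ and $\mathbf E|\log A|$ are finite, and $M(1)=\mathbf m/2$ when $\kappa>1$. The two lemmas also give a domination which is uniform in $\theta$:

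$$|b_0|^p\le(\tau/8)^p+B_0^p\in L^1(\mathbf P)\qquad\text{for }-1<p<\kappa.\tag{3.3}$$

**4. The characteristic function of $H(r)$.** Define

$$D_x=1+\lambda b_xA_x.$$

Since $\operatorname{Re}(\lambda b_x)\ge0$, we have $|D_x|\ge\max(1,|\lambda b_x|A_x)$. Consequently, for $0<p<\min(\kappa,1)$,

$$\Big|1-\frac1{D_0}\Big|\le(|\lambda|B_0A_0)^p,\qquad\Big|\frac{A_0}{D_0^2}\Big|\le A_0^p\,|\lambda b_0|^{p-1}.\tag{4.1}$$

Both bounds are integrable, by independence and Section 3. In particular, $1/D_0\to1$ in $L^1$ as $\theta\to0$.

The following proposition covers all values of $\kappa$.

PROPOSITION 4.1. *Let $\theta=\theta(r)$ and $\mu=\mu(r)\in\mathbb R$ be deterministic, with $\theta\to0$ and $\theta\mu\to0$ as $r\to\infty$. Suppose that, for some measurable function $h$,*

$$\xi_r:=r\lambda\,\mathbf E\Big[\frac\mu{D_0}-\frac{A_0}{D_0^2}\,\Big|\,\mathcal F_0\Big]\longrightarrow h(B_0)\qquad\text{in }L^1.\tag{4.2}$$

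*Then $\mathbf E[e^{i\theta(H(r)-2\mu r)}]\to e^\gamma$, where $\gamma=\mathbf E[h(B_0)]$.*

It rests on one identity.

LEMMA 4.1. *We have*

$$\Big(\frac{Q_x}{D_x}\Big)'=-\lambda\,Q_x\frac{A_x}{D_x^2}.\tag{4.3}$$

PROOF. Write $b_xA_x=(e^{-\mathbb V_x}b_x)\int_x^\infty e^{\mathbb V_y}dy$. By (2.1),

$$(b_xA_x)'=(1-\lambda b_x^2)A_x-b_x=A_x-b_xD_x.$$

Thus $D_x'=\lambda(A_x-b_xD_x)$. Since $Q_x'=-\lambda b_xQ_x$, the quotient rule gives (4.3). □

PROOF OF PROPOSITION 4.1. For $0\le x\le r$, set

$$Y_x=e^{(\lambda\mu-\gamma/r)x}Q_x,\qquad\eta_x=h(B_x)-\gamma.$$

The variable $Y_x$ is $\mathcal F_x$-measurable. By Lemma 2.1, $|Y_x|\le e^{|\gamma|}$, and the assertion to be proved is $\mathbf E[Y_r]\to1$.

From (4.3),

$$\Big(\frac{Y_x}{D_x}\Big)'=Y_x\Big(\frac{\lambda\mu}{D_x}-\frac{\lambda A_x}{D_x^2}-\frac\gamma{rD_x}\Big).$$

Integrate over $[0,r]$, take expectations and condition on $\mathcal F_x$ inside the integral. These operations are justified by (4.1) and stationarity, and they give

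$$\mathbf E\Big[\frac{Y_r}{D_r}\Big]-\mathbf E\Big[\frac1{D_0}\Big]=\frac1r\int_0^r\mathbf E\Big[Y_x\Big(\xi_r\circ\Theta_x-\frac\gamma{D_x}\Big)\Big]dx.$$

The $L^1$ norms of $1-1/D_x$ and $\xi_r\circ\Theta_x-h(B_x)$ do not depend on $x$ and tend to $0$. Hence

$$\mathbf E[Y_r]-1=\frac1r\,\mathbf E\Big[\int_0^rY_x\eta_x\,dx\Big]+o(1).\tag{4.4}$$

Fix $L>0$, and cut $[0,r]$ into $\lfloor r/L\rfloor$ intervals of length $L$ and one shorter interval. Since $Y_{x+y}=Y_x\cdot(Y_y\circ\Theta_x)$, stationarity gives

$$\frac1r\,\mathbf E\Big|\int_0^rY_x\eta_x\,dx\Big|\le e^{|\gamma|}\,\mathbf E\Big|\frac1L\int_0^LY_y\eta_y\,dy\Big|+e^{|\gamma|}\frac Lr\,\mathbf E|\eta_0|.$$

For fixed $y$, we have $Y_y\to1$ a.s. as $r\to\infty$, because $\lambda\to0$, $\lambda\mu\to0$ and $|b|\le B$. By (4.4) and dominated convergence,

$$\limsup_{r\to\infty}|\mathbf E[Y_r]-1|\le e^{|\gamma|}\,\mathbf E\Big|\frac1L\int_0^L\eta_y\,dy\Big|.$$

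The process $\eta$ is stationary, ergodic, integrable and centered. By the $L^1$ ergodic theorem, the right-hand side tends to $0$ as $L\to\infty$. □

**5. The function $G$.** Since $A_0$ is independent of $\mathcal F_0$, we have $\mathbf E[A_0/D_0^2\mid\mathcal F_0]=G(\lambda b_0)$, where

$$G(u)=\mathbf E\Big[\frac A{(1+uA)^2}\Big],\qquad\operatorname{Re}u\ge0,\ u\ne0.$$

Put $\alpha=\min(\kappa,2)$. Fix $\delta\in(0,1)$ so small that $(\alpha,\alpha+\delta]$ contains neither $\kappa$ nor an integer. Powers and logarithms take their principal values.

PROPOSITION 5.1. *There is a constant $C$ such that, for all $u\ne0$ with $\operatorname{Re}u\ge0$,*

$$|G(u)-G_0(u)|\le C|u|^{\alpha+\delta-1},$$

*where*

$$G_0(u)=\begin{cases}c_0u^{\kappa-1},&\kappa<1,\\[1mm]-\dfrac{\log u+c_1}{\Phi'(1)},&\kappa=1,\\[3mm]\dfrac{\mathbf m}2+c_0u^{\kappa-1},&1<\kappa<2,\\[3mm]\dfrac{\mathbf m}2+\dfrac{2\mathbf m}{\Phi'(2)}\,u(\log u+c_2),&\kappa=2,\\[3mm]\dfrac{\mathbf m}2+\dfrac{2\mathbf m}{\Phi(2)}\,u,&\kappa>2.\end{cases}$$

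*Here $c_2$ is a constant whose value is not needed, and*

$$c_0=\frac{\pi\kappa^2\mathbf K}{\Phi'(\kappa)\sin\pi\kappa},\qquad c_1=2+\mathbf E[\log A]-\frac{\Phi''(1)}{2\Phi'(1)}.$$

PROOF. Fix $0<p<\min(\kappa,1)$. Euler's beta integral gives $\int_0^\infty w^{-s}(1+w)^{-2}dw=\pi s/\sin\pi s$ on the line $\operatorname{Re}s=p$. By Mellin inversion and analytic continuation in $w$,

$$\frac w{(1+w)^2}=\frac1{2\pi i}\int_{p-i\infty}^{p+i\infty}\frac{\pi s}{\sin\pi s}\,w^s\,ds,\qquad|\arg w|<\pi.$$

Take $w=uA$. We have $|u^s|\le|u|^{\operatorname{Re}s}e^{\pi|\operatorname{Im}s|/2}$, while $1/\sin\pi s$ decays like $e^{-\pi|\operatorname{Im}s|}$. We may therefore take expectations under the integral. Using (3.2), we obtain

$$G(u)=-\frac1{2\pi i}\int_{p-i\infty}^{p+i\infty}\Lambda(s)u^{s-1}ds,\qquad\Lambda(s)=\frac{\pi s^2M(s-1)}{\Phi(s)\sin\pi s}.\tag{5.1}$$

Consider the strip $p\le\operatorname{Re}s\le\alpha+\delta$. By Lemma 3.2, $M(s-1)$ is holomorphic and bounded there. The Wiener–Hopf factorization for processes without positive jumps ([1], Chapter VII, Theorem 4) states that

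$$\Phi(s)=(s-\kappa)\varphi(s),\qquad\varphi(s)=\mathrm d\,s+\int_{(0,\infty)}(1-e^{-sy})\,\nu(dy),$$

where $\mathrm d\ge0$ and $\nu$ are the drift and Lévy measure of the descending ladder height subordinator. This identity extends analytically to $\operatorname{Re}s>0$. On the strip,

$$\operatorname{Re}\varphi(s)\ge\varphi(\operatorname{Re}s)\ge\varphi(p)>0,$$

so $|\Phi(s)|\ge\varphi(p)|s-\kappa|$.

It follows that the only poles of $\Lambda$ in the strip are those of the points $1,2,\kappa$ which are at most $\alpha$. It also follows that the integrand in (5.1) decays exponentially as $|\operatorname{Im}s|\to\infty$, uniformly across the strip. Move the line of integration to $\operatorname{Re}s=\alpha+\delta$. The new integral is bounded by $C|u|^{\alpha+\delta-1}$, and we pick up the sum of the residues of $\Lambda(s)u^{s-1}$. They are as follows.

- If $\kappa>1$, the pole at $1$ is simple, with residue $-1/\Phi(1)=\mathbf m/2$.
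- If $\kappa>2$, the pole at $2$ is simple, with residue $4M(1)u/\Phi(2)=2\mathbf mu/\Phi(2)$.
- If $\kappa\in(0,1)\cup(1,2)$, the pole at $\kappa$ is simple, with residue $c_0u^{\kappa-1}$.
- If $\kappa=1$, then $M(0)=1$ and $M'(0)=\mathbf E[\log A]$ give
$$\Lambda(1+\varepsilon)=-\frac{1+c_1\varepsilon+O(\varepsilon^2)}{\Phi'(1)\varepsilon^2}.$$
The residue at $1$ is $-(\log u+c_1)/\Phi'(1)$.
- If $\kappa=2$, then for some constant $c_2$,
$$\Lambda(2+\varepsilon)=\frac{2\mathbf m(1+c_2\varepsilon+O(\varepsilon^2))}{\Phi'(2)\varepsilon^2}.$$
The residue at $2$ is $2\mathbf mu(\log u+c_2)/\Phi'(2)$.

In every case, the sum is $G_0(u)$. □

**6. End of the proof of the theorem.** By Lévy's continuity theorem and complex conjugation, it suffices to prove convergence of the characteristic functions at each $t>0$. Fix such a $t$. For large $r$, take

$$\theta=\begin{cases}t\,r^{-1/\alpha},&\kappa\ne2,\\ t\,(r\log r)^{-1/2},&\kappa=2,\end{cases}\qquad\qquad\mu=\begin{cases}0,&\kappa<1,\\ f(r)/(2r),&\kappa=1,\\ \mathbf m/2,&\kappa>1.\end{cases}$$

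Then $\theta\to0$ and $\theta\mu\to0$. In view of Proposition 4.1, we only have to verify (4.2) and compute $\gamma$.

By Proposition 5.1 and (3.3),

$$r|\lambda|\,\mathbf E|G(\lambda b_0)-G_0(\lambda b_0)|=O(r|\lambda|^{\alpha+\delta})\longrightarrow0.$$

Therefore $\xi_r=I_r-J_r+o(1)$ in $L^1$, where

$$I_r=r\lambda\big(\mu-G_0(\lambda b_0)\big),\qquad J_r=r\lambda\mu\,\mathbf E[1-1/D_0\mid\mathcal F_0].$$

We deal with $J_r$ first. It vanishes for $\kappa<1$. For $\kappa=1$, (4.1) with $p=1/2$ gives $\mathbf E|J_r|=O(r^{-1/2}\log r)$. For $\kappa>1$,

$$J_r=r\lambda^2\,\frac{\mathbf m}2\,\mathbf E[b_0A_0/D_0\mid\mathcal F_0].$$

Since $|b_0A_0/D_0|\le B_0A_0\in L^1$, the conditional expectation tends to $\mathbf mB_0/2$ in $L^1$. Moreover, $r\lambda^2$ tends to $0$ if $\kappa\le2$ and equals $-4t^2$ if $\kappa>2$. Thus, in $L^1$,

$$J_r\longrightarrow\begin{cases}0,&\kappa\le2,\\-t^2\mathbf m^2B_0,&\kappa>2.\end{cases}\tag{6.1}$$

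We now compute the limit of $I_r$. Each limit below holds a.s. by (3.1), and in $L^1$ by (3.3). For the logarithmic terms, note that $|\log b_0|$ is at most a constant times $|b_0|^{1/2}+|b_0|^{-1/2}$. Since $\arg\lambda=-\pi/2$ and $\arg b_0\in[0,\pi/2]$, we have $\log(\lambda b_0)=\log\lambda+\log b_0$. Recall also that $B_0$ has the law of $A$.

*Cases* (a) *and* (c). Here

$$I_r=-c_0(2t)^\kappa e^{-i\pi\kappa/2}\,b_0^{\kappa-1}\longrightarrow-c_0(2t)^\kappa e^{-i\pi\kappa/2}\,B_0^{\kappa-1}.$$

We have $\mathbf E[B_0^{\kappa-1}]=\mathbf K$ and $2^\kappa c_0\mathbf K\cos(\pi\kappa/2)=\mathbf c^\kappa$. Hence

$$\gamma=-(\mathbf ct)^\kappa\Big(1-i\tan\frac{\pi\kappa}2\Big).$$

*Case* (b). Put $\rho=\pi/\Phi'(1)$. Definition (1.1) says that $\Phi'(1)\mu=\log(\rho r/2)-c_1-\mathbf E[\log A]$. Since $\log\lambda=\log(2t/r)-i\pi/2$,

$$I_r=-\frac{2it}{\Phi'(1)}\Big(\log(\rho t)-\frac{i\pi}2+\log b_0-\mathbf E[\log A]\Big).$$

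The limit is obtained by replacing $b_0$ with $B_0$, and its mean is

$$\gamma=-\rho t-\frac{2i}\pi\,\rho t\log(\rho t).$$

*Case* (d). Now $r\lambda^2=-4t^2/\log r$ and $\log\lambda/\log r\to-1/2$. Therefore

$$I_r=\frac{8\mathbf mt^2}{\Phi'(2)}\,b_0\,\frac{\log\lambda+\log b_0+c_2}{\log r}\longrightarrow-\frac{4\mathbf mt^2}{\Phi'(2)}\,B_0.$$

As $\mathbf E[B_0]=\mathbf m/2$, we get

$$\gamma=-\frac{t^2}2\cdot\frac{16}{\Phi(1)^2\Phi'(2)}.$$

*Case* (e). Here $I_r=8\mathbf mt^2b_0/\Phi(2)\to8\mathbf mt^2B_0/\Phi(2)$. Taking (6.1) into account,

$$\gamma=\frac{t^2}2\Big(\frac{8\mathbf m^2}{\Phi(2)}+\mathbf m^3\Big)=-\frac{t^2}2\cdot\frac{8(\Phi(2)-4\Phi(1))}{\Phi(1)^3\Phi(2)}.$$

In each case, $e^\gamma$ is the value at $t$ of the characteristic function of the stated limit. This proves Theorem 1.1. □

REMARK 6.1. Carmona's conjecture follows from (a) by the usual inversion. Fix $0<\varepsilon<1$. Given $\mathbb V$, the probability that $X$ returns to $(1-\varepsilon)r$ after time $H(r)$ is $\int_r^\infty e^{\mathbb V}/\int_{(1-\varepsilon)r}^\infty e^{\mathbb V}$. This ratio has the law of $A^{-1}\int_{\varepsilon r}^\infty e^{\mathbb V}$, so its mean tends to $0$ as $r\to\infty$. Hence, uniformly in $t$,

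$$\mathbf P\{H(r)\le t\}-o(1)\le\mathbf P\{X_t\ge(1-\varepsilon)r\}\le\mathbf P\{H((1-\varepsilon)r)\le t\}.$$

For $\kappa<1$, take $r$ proportional to $t^\kappa$, and let $t\to\infty$ and then $\varepsilon\to0$. This shows that $X_t/t^\kappa$ converges in law to $(\mathbf c\,\mathcal S_\kappa^{\rm ca})^{-\kappa}$.
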